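\documentclass[leqno]{report}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Crs}{\mathcal{C}_{r,s}}
\newcommand{\Xrig}{\mathcal{X}^{\mathrm{rig}}}
\newcommand{\mbar}{\overline{\mathcal{M}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dbl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{The 2-Toda hierarchy characterizes\\ one dimensional toric stacks}
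\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter{Introduction}

Okounkov and Pandharipande \cite{OP} showed that the equivariant Gromov-Witten potential of $\proj^1$ is a $\tau$ function of the 2-Toda hierarchy. Johnson \cite{J} extended this to the stacks $\Crs$, the projective lines with isotropy $\Z_r$ at $0$ and $\Z_s$ at $\infty$. We turn Johnson's theorem into an equivalence. Among all projective orbifolds, of any dimension and with any torus action, the $\Crs$ are the only ones that satisfy the hierarchy, or even the genus zero part of its lowest equation. We also show that the hierarchy determines their invariants, as Milanov and Tseng conjectured. We begin with the statements, and then describe the earlier work and our method.

\section{Gromov-Witten Theory}

Throughout, $\X$ is a connected smooth Deligne-Mumford stack over $\C$ with projective coarse space $|\X|$, and $\T$ is an algebraic torus acting on it, possibly trivially. Fix any field $\K$ containing the equivariant Novikov ring, and let $H$ be the even equivariant Chen-Ruan cohomology of $\X$ with coefficients in $\K$. The descendant potential is the formal function of $x=\sum x_kz^k\in H[z]$ given by
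$$
\tau_\X=e^F,\qquad F=\sum_{g\ge0}u^{2g-2}F_g,\qquad
F_g(x)=\sum_{n,\beta}\frac{q^\beta}{n!}\big\langle x(\psi),\dots,x(\psi)\big\rangle_{g,n,\beta},
$$
where $\psi$ is the cotangent class of the coarse curve. We write $\partial_f$ for the derivative in the direction $f\in H[z]$, and $\partial$ for the derivative along the unit $\one$. A linear change of variables to the times of a hierarchy is a choice of one direction for each time.

\begin{thmA}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\X\cong\Crs$ for some $r,s\geq1$.
\item[(ii)] There are $f_n,\bar f_n\in H[z]$ and $Q\in\K^\times$ such that, for every $x$, the sequence
\begin{equation}\label{todaseq}
\tau_k(T,\bar T)=Q^{k^2/2}\,\tau_\X\Big(x+ku\one+u\sum_{n\ge1}(T_nf_n+\bar T_n\bar f_n)\Big),\qquad k\in\Z,
\end{equation}
solves the 2-Toda hierarchy.
\item[(iii)] There are $f,\bar f\in H[z]$ and $Q\in\K^\times$ such that
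$\partial_f\partial_{\bar f}F_0=Q\exp(\partial^2F_0)$.
\end{enumerate}
\end{thmA}

That (i) implies (ii) is Johnson's theorem, and (iii) is the leading term of the lowest equation in (ii). The new implication is from (iii) to (i). We do not assume that the quantum cohomology is semisimple, or that the fixed points are isolated. The change of variables need not be invertible, and it may depend in any way on the equivariant parameters and the Novikov variables.

\section{Integrable Hierarchies and their Reductions}

Let $\C^*$ act on $\Crs$ in the standard way. Johnson's directions $f_n,\bar f_n$ then form a basis of $H[z]$, so (\ref{todaseq}) says that all the $\tau_k$ come from $\tau_0$ by translating the times. This is a reduction of the 2-Toda hierarchy, introduced for $\proj^1$ by Getzler \cite{Ge}. Milanov and Tseng \cite{MT} call it the equivariant bigraded Toda hierarchy, and conjecture that it determines the invariants of $\Crs$ uniquely. As in Witten's conjecture, one selects a solution of a hierarchy by the string equation
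\begin{equation}\label{string}
\partial F=\frac{(x_0,x_0)}{2u^2}+\sum_{k,\alpha}x_{k+1}^\alpha\frac{\partial F}{\partial x_k^\alpha}.
\end{equation}
In this sense the conjecture holds for all $r$ and $s$.

\begin{thmB}
Let $G=\sum_{g\ge0}u^{2g-2}G_g(x)$ be a formal series in the descendant variables of $\Crs$. Suppose that $G$ satisfies the string equation, and that the sequence (\ref{todaseq}) formed from $e^G$ with Johnson's $f_n,\bar f_n,Q$ solves the 2-Toda hierarchy. Then $G-F$ is independent of $x$.
\end{thmB}

\section{Ineffective Orbifolds and commuting hierarchies}

Johnson also proved that a banded abelian gerbe over $\Crs$ satisfies several commuting copies of the 2-Toda hierarchy. One might hope for further examples by allowing several copies, or by dropping the relation between the $\tau_k$, or by passing to a multicomponent KP hierarchy. In each of these cases the times fall into families, and the $\tau$ function solves the KP hierarchy in each family. This is already enough to identify the target.

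\begin{thmC}
Suppose we are given any number of sequences $f_1,f_2,\dots$ in $H[z]$, such that for each of them $\tau_\X(x+u\sum T_nf_n)$ solves the KP hierarchy for every $x$. Suppose that $\one$ lies in the span of all their members. Then $\X$ is a gerbe over a point or over some $\Crs$.
\end{thmC}

The condition on $\one$ holds for every invertible change of variables. Thus, among effective projective orbifolds, the theorems of Witten-Kontsevich \cite{K} and of Johnson account for every target governed in this way by a KP or Toda hierarchy.

\section{Background on earlier work}

For coprime $r$ and $s$, the Toda hierarchy was also derived by Milanov and Tseng \cite{MT} from Givental's formula. Later work has extended Johnson's results in several directions. Tang and Tseng \cite{TT} proved the decomposition for all banded gerbes. Hu, Jin, Ke, Lu, Tseng and Wu \cite{HJ} used Johnson's operators to prove the Virasoro constraints for effective orbifold curves. Bilinear equations of other types are known for Fano orbifold lines \cite{MST}; see \cite{Mi} for elliptic orbifold lines. These results do not address which targets can satisfy the Toda hierarchy itself.

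The closest converse statements we know start from more restrictive hypotheses. Alexandrov \cite{Al} determined which elements of the rank one Givental group act as symmetries of the KP hierarchy. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS} showed that if topological recursion on a compact spectral curve is KP integrable, then the curve is rational. In our setting no spectral curve is given, and one has to be constructed.

Several of our tools are known. The relation between finite dimensional reductions of dispersionless equations and Loewner's equation is due to Gibbons and Tsarev \cite{GT}; see \cite{FKS} for the Toda equation. Frobenius structures on spaces of rational functions are due to Dubrovin \cite{D}. Shift operators, which refine Seidel's representation, were constructed for manifolds in \cite{BMO,I}. The proof of Theorem B follows the pattern of Getzler's reduction \cite{Ge}.

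\section{Overview of the present work}

We first show that a single Toda or KP equation forces the big quantum cohomology to be generically semisimple, and attaches to each idempotent a point of an auxiliary projective line. The string equation then produces a rational differential $dW$ on this line, and the quantum differential equation is solved by one dimensional integrals of $e^W$. The monodromy of such integrals has Jordan blocks of size at most two.

On the other hand, the non-equivariant quantum connection has a Jordan block of size $\dim\X+1$ at $q=0$. For generic equivariant parameters this block breaks up. We cannot simply set the parameters to zero, since semisimplicity may be lost there. Instead we set them equal to a generic \emph{integral} cocharacter, where the shift operators show that the block reappears. Hence $\dim\X\leq1$, and a residue computation bounds the number of orbifold points.

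The last step needs compactness, and noncompact targets do behave differently: the resolved conifold leads to a reduction of the 2-Toda hierarchy \cite{Br}. As in \cite{J}, our equivariant parameters are indeterminates. Restrictions to subtori are covered, but we do not treat irrational specializations of the parameters. We also make no claim that the condition in Theorem C is sufficient for gerbes that are not banded.

\section{Detailed Outline}

Chapter 2 collects what we need about genus zero invariants. Chapter 3 derives semisimplicity and the Loewner equations. Chapter 4 bounds the dimension, assuming two lemmas on monodromy. Chapter 5 treats one dimensional stacks and proves the three theorems. Chapter 6 proves the two lemmas.

\chapter{Orbifolds and their quantum cohomology}

This chapter fixes notation. We refer to \cite{AGV} for orbifold Gromov-Witten theory and to \cite{D} for Frobenius manifolds.

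\section{Equivariant Theory}

Write $\C[t]=H^*_\T(\mathrm{pt})$. Let $H_\T$ be the part of the equivariant cohomology of the inertia stack that has even degree before the age shift. It is a free $\C[t]$-module with a perfect pairing $(\ ,\ )$. Choose a homogeneous basis $\phi_\alpha$ containing $\one$ and, if $\dim\X>0$, an equivariant lift $D$ of an integral ample class on $|\X|$. Let $\phi^\alpha$ be the dual basis.

The Novikov ring $\Lambda$ is the completed $\C[t]$-algebra of the monoid of effective classes in $H_2(|\X|,\Z)$ modulo torsion. Put $\sigma=\sum\sigma^\alpha\phi_\alpha$ and $\OO=\Lambda[[\sigma^\alpha]]$. The ring $\OO$ is a domain. Quantum multiplication by $\phi_\alpha$ at the point $\sigma$ is a matrix $A_\alpha$ over $\OO$, and $\partial_\alpha A_\beta=\partial_\beta A_\alpha$, where $\partial_\alpha=\partial/\partial\sigma^\alpha$. Let $q\partial_q$ be the derivation $q^\beta\mapsto(D\cdot\beta)q^\beta$. By the string and divisor equations, every $A_\alpha$ is annihilated by
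\begin{equation}\label{theta}
\partial\qquad\text{and}\qquad\theta=q\partial_q-\partial_D .
\end{equation}

Let $\F'$ be an algebraic closure of the fraction field of $\K[[\sigma^\alpha]]$, and let $\F\subset\F'$ be the algebraic closure of the fraction field of $\OO$. The $\partial_\alpha$ extend uniquely to both fields, and $\theta$ extends uniquely to $\F$. We write $\A$ for $H_\T\otimes\F'$ with the quantum product, denoted by juxtaposition. A vector $v=\sum v^\alpha\phi_\alpha\in\A$ defines a derivation $\partial_v=\sum v^\alpha\partial_\alpha$, which acts on $\A$ coefficientwise.

\section{Descendants and flows}

A \emph{flow} is an element $\Phi\in H[[\sigma^\alpha]]$ for which there is a $\Phi'$ with $\partial_v\Phi=v\Phi'$ for all $v$. We use double brackets for derivatives of $F_0$ evaluated at $x=\sigma$.

\begin{lemma}\label{flowlemma}
There is a linear map $f\mapsto\Phi(f)$ from $H[z]$ to flows, with $\Phi(\one)=\one$ and
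$$\partial_v\dbl{f,g}=\big(\Phi(f)\Phi(g),v\big).$$
\end{lemma}
\begin{proof}
For $a\in H$ put $\Phi(a)=a$ and $\Phi(az^{k+1})=\sum_\alpha\dbl{az^k,\phi_\alpha}\phi^\alpha$. The topological recursion relation says that $f$ may be replaced by $\Phi(f)$ in any three point function $\dbl{f,g,v}$. This gives the formula. It also gives $\partial_v\Phi(az^{k+1})=v\Phi(az^k)$.
\end{proof}

\section{Semisimple frames}\label{frames}

Suppose $\A$ is semisimple, with primitive idempotents $e_i$. They are defined over $\F$, as is the orthonormal basis $\epsilon_i=e_i/\sqrt{(e_i,e_i)}$. We recall the following from \cite[Lecture 3]{D}; no Euler field is needed for it. The derivations $\delta_i=\partial_{e_i}$ commute and sum to $\partial$. There are \emph{rotation coefficients} $\gamma_{ij}=\gamma_{ji}\in\F$ such that, for distinct $i,j,k$,
\begin{equation}\label{darboux}
\delta_j\epsilon_i=\gamma_{ij}\epsilon_j,\qquad\delta_k\gamma_{ij}=\gamma_{ik}\gamma_{kj}.
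\end{equation}
The derivations (\ref{theta}) commute with the $\partial_\alpha$ and kill the $A_\alpha$. Hence they kill the $\epsilon_i$ and the $\gamma_{ij}$, and commute with the $\delta_i$. Finally, (\ref{darboux}) shows that the components $y_i=(\Phi,\epsilon_i)$ of a flow satisfy
\begin{equation}\label{floweq}
\delta_jy_i=\gamma_{ij}y_j\qquad(i\neq j).
\end{equation}

\chapter{The Lowest Equations and Loewner Fields}

In this chapter we extract the consequences of a single equation of either hierarchy. The end result is a family of commuting vector fields on an auxiliary projective line.

\section{The lowest equations}

Let $\Phi_1,\Phi_2,\Phi_3$ be flows. We call them a \emph{KP triple} if there is an $h\in\K[[\sigma^\alpha]]$ with
\begin{equation}\label{KP}
3\Phi_2^2-4\Phi_1\Phi_3+12h\Phi_1^2=0,\qquad\partial_vh=(\Phi_1^2,v).
\end{equation}
We call them a \emph{Toda triple} if there is a nonzero $h$ with
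\begin{equation}\label{Toda}
\Phi_2\Phi_3=h\Phi_1^2,\qquad\partial_vh=h\,(\Phi_1^2,v).
\end{equation}
The \emph{support} of a triple is the set of algebra homomorphisms $\chi:\A\to\F'$ with $\chi(\Phi_1)\neq0$.

These are the differentiated forms of the lowest equations in genus zero. If $\tau_\X$ solves the KP hierarchy along $f_1,f_2,\dots$, the leading term in $u$ of the KP equation is
$$3\dbl{f_2,f_2}-4\dbl{f_1,f_3}+6\dbl{f_1,f_1}^2=0.$$
By Lemma \ref{flowlemma}, $\Phi(f_1),\Phi(f_2),\Phi(f_3)$ is then a KP triple with $h=\dbl{f_1,f_1}$. In the same way, condition (iii) of Theorem A makes $\one,\Phi(f),\Phi(\bar f)$ a Toda triple with $h=\dbl{f,\bar f}$.

From now until the end of Section \ref{onedim} we assume:
\begin{equation}\label{hyp}
\text{every homomorphism $\chi:\A\to\F'$ lies in the support of some triple.}
\end{equation}

\section{Semisimplicity}

\begin{proposition}\label{ss}
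The algebra $\A$ is semisimple.
\end{proposition}
\begin{proof}
Fix $\chi$. Let $\Pi$ be the projection of $\A$ onto the corresponding local factor, and let $m$ be the dimension of that factor. Then $m\chi(\phi_\alpha)=\operatorname{tr}(\Pi A_\alpha)$. Differentiating $\Pi^2=\Pi$ shows that $\partial_\beta\Pi$ exchanges the image and the kernel of $\Pi$, so $\operatorname{tr}(\partial_\beta\Pi\cdot A_\alpha)=0$. It follows that $\partial_\beta\chi(\phi_\alpha)$ is symmetric in $\alpha$ and $\beta$. If we define $\eta\in\A$ by $(\eta,v)=\chi(v)$, this says
$$(\partial_v\eta,v')=(\partial_{v'}\eta,v).$$

We have $v\eta=\chi(v)\eta$ for all $v$. Suppose $m>1$. Then $\eta$ is killed by the nonzero maximal ideal of the local factor, so it is not a unit there, and $(\eta,\eta)=\chi(\eta)=0$. For every flow $\Phi$ we obtain
$$
\partial_\eta\chi(\Phi)=(\partial_\eta\eta,\Phi)+(\eta,\eta\Phi')
=\tfrac12\partial_\Phi(\eta,\eta)+\chi(\eta)\chi(\Phi')=0.
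$$
Take a triple whose support contains $\chi$. Apply $\chi$, and then $\partial_\eta$, to the first equation of (\ref{KP}) or (\ref{Toda}). This gives $\partial_\eta h=0$. But the second equation says that $\partial_\eta h$ is a nonzero multiple of $\chi(\Phi_1)^2$. This contradiction shows $m=1$.
\end{proof}

We may now use Section \ref{frames}, and regard a support as a set of indices $i$.

\section{Loewner fields}

Let $p$ be a coordinate on a projective line over a field. We consider vector fields $\delta+V$, where $\delta$ is a derivation of the field and $V=V(p)\partial_p$ is rational. Let $p_i$ be a point where $V$ is regular, and let $a_i\neq0$. We say that $\delta+V$ \emph{follows} $(p_i,a_i)$ if
\begin{equation}\label{follow}
\delta p_i=V(p_i),\qquad\delta a_i=V'(p_i)a_i.
\end{equation}
Put $\xi_i=a_i/(p_i-p)$. Expanding $V$ to first order at $p_i$ proves the following.

\begin{lemma}\label{local}
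The field $\delta+V$ follows $(p_i,a_i)$ if and only if its bracket with $a_i^2(p_i-p)^{-1}\partial_p$ is regular at $p_i$. In that case the function $(\delta+V)\xi_i$ is also regular at $p_i$.
\end{lemma}

\begin{proposition}\label{loewner}
Let $I$ be the support of a triple. Then $\gamma_{ij}=0$ for $i\in I$ and $j\notin I$. For $i\in I$ there are distinct $p_i\in\F'$, nonzero $a_i\in\F'$, and rational vector fields $V_i$ such that:
\begin{enumerate}
\item[(a)] $\gamma_{ij}=a_ia_j/(p_i-p_j)^2$;
\item[(b)] the only pole of $V_i$ is at $p_i$, with polar part $a_i^2(p_i-p)^{-1}\partial_p$;
\item[(c)] the fields $\delta_i+V_i$ commute, and $\delta_j+V_j$ follows $(p_i,a_i)$ for $j\neq i$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first claim is (\ref{floweq}) for $\Phi_1$, with $i$ and $j$ exchanged. Now let $i,j\in I$ be distinct.

For a KP triple, (\ref{KP}) lets us write the $i$th components of the three flows as
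$$a_i,\qquad2p_ia_i,\qquad3(p_i^2+h)a_i,$$
and $\delta_jh=a_j^2$. We apply $\delta_j$ to the quadratic relation among these components, using (\ref{floweq}), and get
$$\gamma_{ij}a_ia_j\big(24p_ip_j-12p_i^2-12p_j^2\big)+12a_i^2a_j^2=0.$$
So $p_i\neq p_j$ and (a) holds. Put $V_j(p)=a_j^2/(p_j-p)$.

For a Toda triple, we write the components as
$$a_i/p_i,\qquad a_i,\qquad ha_i/p_i^2,$$
and $\delta_jh=ha_j^2/p_j^2$. Applying $\delta_j$ to the quadratic relation and dividing by $ha_ia_j/(p_ip_j)^2$ gives $\gamma_{ij}(p_i-p_j)^2=a_ia_j$, which is again (a). Put $V_j(p)=a_j^2/(p_j-p)-a_j^2/p_j$.

In both cases, (\ref{floweq}) for $\Phi_1$ and $\Phi_2$ now says precisely that $\delta_j+V_j$ follows $(p_i,a_i)$. By Lemma \ref{local}, the coefficient of $\partial_p$ in $[\delta_i+V_i,\delta_j+V_j]$ has no finite poles. It is bounded at infinity, hence constant in $p$. It vanishes at $p=\infty$ in the KP case and at $p=0$ in the Toda case, so it is zero.
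\end{proof}

The nonempty supports are therefore the connected components of the graph with an edge wherever $\gamma_{ij}\neq0$. We call them \emph{blocks}.

Properties (a)--(c) survive a fractional linear change of the coordinate $p$ with coefficients in $\F'$, provided $a_i$ is transformed as a tangent vector at $p_i$. When $|I|\geq3$, we label three elements of $I$ by $1,2,3$, and choose the coordinate so that $p_1,p_2,p_3\in\C$ and all the $p_i$ are finite.

\begin{lemma}\label{rigid}
Let $|I|\geq3$. Then $p_i$, $a_i$ and $V_i$ are defined over $\F$. Let $\delta$ be a $\C$-linear derivation of $\F$ and let $\kappa\in\C$. If $[\delta,\delta_i]=\kappa\delta_i$ and $\delta\gamma_{ij}=\kappa\gamma_{ij}$ for all $i,j\in I$, then $\delta V_i=\kappa V_i$.
\end{lemma}
\begin{proof}
By (a), the coefficients $\gamma_{12},\gamma_{13},\gamma_{23}$ determine $a_1^2,a_2^2,a_3^2$. For any other $k$, the ratio $\gamma_{k1}/\gamma_{k2}$ gives a nontrivial algebraic equation for $p_k$, and then $\gamma_{k1}$ gives $a_k$. A regular vector field on $\proj^1$ with two double zeros vanishes. So $V_i$ is determined, through linear equations over $\F$, by its polar part and by the values
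\begin{equation}\label{values}
V_i(p_j)=\delta_ip_j,\qquad V_i'(p_j)=\delta_ia_j/a_j\qquad(j\neq i).
\end{equation}
This proves the first claim.

For the second, put $b_i=\delta a_i/a_i-\kappa/2$. The logarithmic derivative of (a) is
$$b_i+b_j=2\,\frac{\delta p_i-\delta p_j}{p_i-p_j}.$$
Taking $i,j\leq3$ gives $b_1=b_2=b_3=0$. For any other $k$ we get $b_k(p_k-p_j)=2\delta p_k$ for $j=1,2$, so $b_k=\delta p_k=0$. Thus $\delta$ kills all the $p_j$, and multiplies the polar part of $V_i$ and the values (\ref{values}) by $\kappa$. Hence $\delta V_i=\kappa V_i$.
\end{proof}

\begin{proposition}\label{wprop}
Let $|I|\geq3$ and put $w=\sum_{i\in I}V_i$. Then $w$ commutes with $\theta$, with $\delta_j$ for $j\notin I$, and with $\delta_i+V_i$ for $i\in I$.
\end{proposition}
\begin{proof}
By Section \ref{frames}, Lemma \ref{rigid} applies with $\kappa=0$ to $\theta$, to $\partial$, and to $\delta_j$ for $j\notin I$. So these derivations kill every $V_i$, and so does $\sum_{i\in I}\delta_i$. It remains to note that $w=\sum_{i\in I}(\delta_i+V_i)-\sum_{i\in I}\delta_i$.
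\end{proof}

\chapter{Monodromy}

We now restrict the quantum connection to a formal arc, and compute its monodromy in two ways. We assume $\dim\X>0$ in this chapter.

\section{Restriction to an arc}

Let $k$ be a cocharacter of $\T$, viewed as a point of its Lie algebra. Let $\beta\mapsto c^\beta$ be a character of $H_2(|\X|,\Z)$ modulo torsion, and let $c_\alpha\in\C$. Define $\rho:\OO\to\C[[\zeta]]$ by
$$t\mapsto k,\qquad q^\beta\mapsto c^\beta\zeta^{D\cdot\beta},\qquad\sigma^\alpha\mapsto c_\alpha\zeta.$$
It carries the derivation
$$\Theta=q\partial_q+\sum\sigma^\alpha\partial_\alpha=\theta+\partial_{D+\sigma}$$
to $\zeta\partial_\zeta$. Let $\nabla^k$ be the connection over $\C((\zeta))$ obtained by applying $\rho$ to the sum of $\Theta$ and quantum multiplication by $D+\sigma$. It is regular singular.

We define the \emph{index} of a regular singular connection to be the size of the largest Jordan block of its monodromy. It does not change when we adjoin a root of $\zeta$. The residue of $\nabla^0$ is the nilpotent operator of cup product with $D$. Since $D^{\dim\X}\neq0$, the index of $\nabla^0$ is $\dim\X+1$.

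The next two lemmas are proved in Chapter 6.

\begin{lemma}\label{shift}
If $k$ is a sufficiently divisible multiple of a given cocharacter, then $\nabla^k$ and $\nabla^0$ have the same index.
\end{lemma}

\begin{lemma}\label{period}
Let $p_i,a_i,\ell_i$, for $1\leq i\leq m$, be elements of $\C((\zeta))$, with the $p_i$ distinct and the $a_i$ nonzero. Put $\gamma_{ij}=a_ia_j/(p_i-p_j)^2$. Let $w$ and $V$ be rational vector fields on the projective line over $\C((\zeta))$, regular away from the $p_i$, with polar parts $a_i^2(p_i-p)^{-1}\partial_p$ and $\ell_ia_i^2(p_i-p)^{-1}\partial_p$ respectively. Suppose $[\zeta\partial_\zeta+V,w]=0$. If the system
\begin{equation}\label{system}
\zeta\partial_\zeta y_i=-\ell_iy_i+\sum_{j\neq i}(\ell_j-\ell_i)\gamma_{ij}y_j
\end{equation}
is regular singular, then its index is at most $2$.
\end{lemma}

\section{The dimension bound}

\begin{proposition}\label{dim}
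We have $\dim\X\leq1$.
\end{proposition}
\begin{proof}
Write $D+\sigma=\sum\ell_ie_i$, so that $\Theta=\theta+\sum\ell_i\delta_i$. Since $\partial\epsilon_i=0$, equation (\ref{darboux}) gives
\begin{equation}\label{thetaframe}
\Theta\epsilon_i=\sum_{j\neq i}(\ell_j-\ell_i)\gamma_{ij}\epsilon_j.
\end{equation}
For each block with $|I|\geq3$, Proposition \ref{wprop} gives
\begin{equation}\label{commute}
\Big[\Theta+\sum_{i\in I}\ell_iV_i,\ w\Big]=0.
\end{equation}

Only finitely many elements of $\F$ occur in these identities. Choose a subring $\OO'\subset\F$ containing them, together with the inverses of the $a_i$ and the $p_i-p_j$, which is finite and \'etale over $\OO[1/\Delta]$ for some nonzero $\Delta\in\OO$. Give $q^\beta$ weight $D\cdot\beta$ and $\sigma^\alpha$ weight $1$. The part of $\Delta$ of lowest weight is a finite sum. Choose $c$ and the $c_\alpha$ so that it specializes to a nonzero polynomial in $t$. Choose a cocharacter at which the top degree part of this polynomial is nonzero, and let $k$ be a large and sufficiently divisible multiple of it.

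Then $\rho(\Delta)\neq0$, so $\rho$ extends to a map $\OO'\to\C((\zeta^{1/n}))$ for some $n$. As $\OO'$ is \'etale, the extension still carries $\Theta$ to $\zeta\partial_\zeta$. We rename $\zeta^{1/n}$ as $\zeta$, which only multiplies the $\ell_i$ by $n$.

By (\ref{thetaframe}), the equation $\nabla^k(\sum y_i\epsilon_i)=0$ is the direct sum, over the blocks, of the systems (\ref{system}). Each summand is regular singular. A summand of rank at most $2$ has index at most $2$. For the others, (\ref{commute}) lets us apply Lemma \ref{period}. So $\nabla^k$ has index at most $2$. By Lemma \ref{shift}, its index is $\dim\X+1$.
\end{proof}

\chapter{Classification and Integrable Hierarchies}

We first finish the classification under hypothesis (\ref{hyp}). We then deduce Theorems A and C, and prove Theorem B.

\section{One dimensional stacks}\label{onedim}

We now know that $\dim\X\leq1$. Let $K$ be the generic isotropy group, and let $\X\to\Xrig$ be the rigidification. The degree zero part of Chen-Ruan cohomology is the monodromy invariant part of the center of $\C[K]$. It contains the idempotent $e_0=|K|^{-1}\sum_{g\in K}g$.

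\begin{lemma}\label{gerbe}
Quantum multiplication by a class of degree zero agrees with the Chen-Ruan product. The idempotent $e_0$ is the sum of the $e_i$ over a union of blocks.
\end{lemma}
\begin{proof}
Consider the map $\mbar_{0,n}(\X,\beta)\to\mbar_{0,n}(\Xrig,\beta)$. Since $\X\to\Xrig$ is \'etale, lifts to $\X$ of a map from a twisted curve deform uniquely. Our map is therefore \'etale over the base change that enlarges the isotropy groups of the source curve. That base change is flat, because locally it extracts roots of the smoothing parameters of the nodes \cite{Ol}. The relative obstruction theories are both given by the cohomology of the pulled back tangent bundle. So one virtual class is the flat pullback of the other.

Suppose the first insertion has degree zero, $n\geq3$, and $(n,\beta)\neq(3,0)$. The first marking is untwisted in $\Xrig$ and can be forgotten. The virtual class is then a pullback along a proper flat map to $\mbar_{0,n-1}(\Xrig,\beta)$ of relative dimension one. The even cohomology of each sector of $\X$ is spanned over $\C[t]$ by $1$ and $D$. So on each connected component the integrand is also a pullback, and the invariant vanishes. This proves the first claim.

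Thus $e_0$ is an idempotent of $\A$. Being constant, it is a flow. By (\ref{floweq}), $\gamma_{ij}=0$ whenever $e_i$ occurs in $e_0$ and $e_j$ does not.
\end{proof}

\begin{proposition}\label{twopoints}
If $\dim\X=1$, then $\Xrig\cong\Crs$ for some $r,s$.
\end{proposition}
\begin{proof}
If $\T$ acts nontrivially on $|\X|$, then $|\X|=\proj^1$ and the orbifold points of $\Xrig$ are among the two fixed points. Otherwise a finite cover of $\T$ acts trivially on $\X$, and the theory is the non-equivariant one. If $|\X|$ had positive genus, all genus zero maps would have degree zero, and $D$ would be nilpotent in $\A$. So $|\X|=\proj^1$. Let $r_1,\dots,r_l>1$ be the orders of the orbifold points of $\Xrig$, and suppose $l\geq3$.

At each point, multiplication by $e_0$ averages over the cosets of $K$ in the isotropy group. So $e_0H$ has a homogeneous basis with complex degrees
\begin{equation}\label{degrees}
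0,\qquad1,\qquad b/r_j\quad(1\leq j\leq l,\ 0<b<r_j).
\end{equation}
We now also have the Euler field $E=c_1(\X)+\sum(1-\deg\phi_\alpha)\sigma^\alpha\phi_\alpha$. Write $E=\sum U_ie_i$. By \cite[Lecture 3]{D}, we have $[\partial_E,\delta_i]=-\delta_i$ and $\partial_E\gamma_{ij}=-\gamma_{ij}$, and the skew matrix
$$\mu_{ij}=(U_j-U_i)\gamma_{ij}$$
represents the operator $\deg-\frac12$, up to sign.

The sum of the $e_i$ over a block is constant by (\ref{darboux}), and it has degree zero because $[\partial_E,\delta_i]=-\delta_i$. So by (\ref{degrees}), $e_0$ corresponds to a single block $I$, and $|I|\geq5$. The eigenvalues of $\mu+\frac12$ on this block are the numbers (\ref{degrees}). We now compute them in a second way.

Lemma \ref{rigid} with $\kappa=-1$ gives $[\partial_E,w]=-w$. Put $w_E=\sum_{i\in I}U_iV_i$. By Proposition \ref{wprop}, $\partial_E+w_E$ commutes with $w$, so $[w,w_E]=-w$. Therefore the rational function $W=-w_E/w$ satisfies $w(W)=1$. Near $p_i$ we have
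$$W=-U_i-\frac{(p-p_i)^2}{2a_i^2}+\cdots.$$
Let $n_0,\dots,n_m$ be the orders of the poles of $W$. Let $\Omega$ be the space of differentials that have poles of order at most $n_0+1,\dots,n_m+1$ at these points and no others. Its elements are the forms $\xi\,dW$ with $\xi=y_0+\sum_{i\in I}y_i\xi_i$.

For such a $\xi$, let $P$ be a rational function with the same principal parts as $W\xi$ at the poles of $W$, and with no other poles. The residue theorem for $(W+U_i)\,\xi\,dp/(p-p_i)^2$ gives
$$\sum_{j\neq i}\mu_{ij}y_j+\tfrac12y_i=a_iP'(p_i).$$
The right side is the coefficient of $\xi_i$ in $w(P)=dP/dW$. So $\mu+\frac12$ is the operator induced by $\xi\,dW\mapsto dP$ on $\Omega$ modulo $dW$.

This operator kills the $m$ dimensional space of forms with simple poles. At a pole of $W$ of order $n$, it is triangular on principal parts, and multiplies a leading term of order $b+1$ by $b/n$. It fixes $dW$. So the eigenvalues of $\mu+\frac12$ are $0$ and $1$, each $m$ times, together with the numbers $b/n_a$ for $0<b<n_a$.

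Comparing with (\ref{degrees}) gives $m=1$. The remaining multiset determines the orders greater than one: its least element is the reciprocal of the largest order, whose fractions can then be removed. Hence $l\leq2$, a contradiction.
\end{proof}

We have now proved our most general statement.

\begin{theorem}\label{general}
If (\ref{hyp}) holds, then $\X$ is a gerbe over a point or over some $\Crs$. If there is a single KP or Toda triple with $\Phi_1$ invertible in $\A$, then $\X$ is a point or some $\Crs$.
\end{theorem}
\begin{proof}
The first claim is Propositions \ref{dim} and \ref{twopoints}. In the second case there is only one block. So Lemma \ref{gerbe} gives $e_0=\one$, and $K$ is trivial.
\end{proof}

The theorem concerns arbitrary flows. It therefore also covers changes of variables by infinite linear combinations of descendants, whenever the corresponding sums of flows converge coefficientwise.

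\section{Proofs of Theorems A and C}

We first state Johnson's theorem in the form we need. Let $\C^*$ act on $\Crs$ in the standard way, with parameter $t$. For $0<a<r$, let $\mathbf0_a$ be the twisted sector of age $a/r$ at $0$, and let $\mathbf0_r$ be the equivariant class of the point $0$ of the coarse curve.

\begin{theorem}[{\cite[Sections 6.3 and 6.4]{J}; \cite{OP} for $r=s=1$}]\label{johnson}
Condition (ii) of Theorem A holds for $\Crs$, with $Q$ a nonzero numerical multiple of $q$, and with directions of the form
$$f_{a+kr}=\sum_{j=0}^kc_{a,k,j}\,t^{k-j}z^j\,\mathbf0_a\qquad(1\leq a\leq r,\ k\geq0),$$
where $c_{a,k,j}\in\mathbb Q$ and $c_{a,k,k}\neq0$. The $\bar f_n$ have the same form at $\infty$.
\end{theorem}

Here we have removed the fractional powers of $t$ in \cite{J} by rescaling $T_n$ by $t^{n/r}$, and similarly for $\bar T_n$. This is a symmetry of the hierarchy, and changes only $Q$.

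\begin{proof}[Proof of Theorem A]
Up to conjugation, a torus acts on $\Crs$ through a homomorphism to the standard $\C^*$. The directions in Theorem \ref{johnson} are polynomial in $t$, so we may substitute this character for $t$, even if it is zero. Thus (i) implies (ii).

The lowest equation of the hierarchy is
$\partial_{T_1}\partial_{\bar T_1}\log\tau_0=\tau_1\tau_{-1}/\tau_0^2$.
Setting $u=0$ in it gives (iii).

Assume (iii). Then $\one,\Phi(f),\Phi(\bar f)$ is a Toda triple with $\Phi_1$ invertible. By Theorem \ref{general}, $\X$ is a point or some $\Crs$. For a point, $\dbl{f,\bar f}$ is a polynomial in $\sigma$, while $\exp\dbl{\one,\one}=e^\sigma$. So $\X$ is not a point.
\end{proof}

\begin{proof}[Proof of Theorem C]
Each sequence gives a KP triple. The genus zero limit of the KP hierarchy expresses $\dbl{f_n,f_n}$ as a polynomial in the functions $\dbl{f_1,f_j}$; this is the dispersionless differential Fay identity \cite{TaTa}. Differentiating and using Lemma \ref{flowlemma}, we see that $\Phi(f_n)^2$ lies in the ideal generated by $\Phi(f_1)$. A homomorphism $\chi$ outside all the supports would therefore kill every $\Phi(f_n)$ of every sequence, and hence would kill $\one$. So (\ref{hyp}) holds, and Theorem \ref{general} applies.
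\end{proof}

\section{Proof of Theorem B}

By Theorem \ref{johnson}, the $f_n,\bar f_n$ form a basis of $H[z]$, and $f_1,\dots,f_r,\bar f_1,\dots,\bar f_s$ form a basis of $H$. Moreover $\one=\kappa f_r+\bar\kappa\bar f_s$ with $\kappa\bar\kappa\neq0$. Put $L=u^2G$. We indicate derivatives of $L$ along $f_n$ and $\bar f_n$ by subscripts $n$ and $\bar n$, and put $v_n=\partial L_n$ and $\bar v_n=\partial L_{\bar n}$. We call $v_1,\dots,v_r,\bar v_1,\dots,\bar v_s$ the \emph{basic fields}. Note that $\partial^2L=\kappa v_r+\bar\kappa\bar v_s$.

Let a superscript $\lambda$ on $\tau_k$ denote the shift $T_n\mapsto T_n-\lambda^{-n}/n$, and let a superscript $\bar\mu$ denote the shift $\bar T_n\mapsto\bar T_n-\mu^{-n}/n$. The 2-Toda hierarchy contains the Fay identities (see \cite{Z})
\begin{align*}
(\lambda-\mu)\,\tau_0^{\lambda\mu}\tau_1&=\lambda\,\tau_1^\lambda\tau_0^\mu-\mu\,\tau_1^\mu\tau_0^\lambda,\\
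\tau_0\tau_0^{\lambda\bar\mu}-\tau_0^\lambda\tau_0^{\bar\mu}&=(\lambda\mu)^{-1}\tau_1\tau_{-1}^{\lambda\bar\mu},
\end{align*}
together with the analog of the first for the $\bar T_n$. Put $d_\lambda=\sum\lambda^{-n}\partial_{f_n}/n$ and $\bar d_\mu=\sum\mu^{-n}\partial_{\bar f_n}/n$. In the Taylor expansions of these identities, the terms with at most one derivative of $L$ are common to all the products and cancel. What remains is
\begin{align*}
(\lambda-\mu)\,e^{d_\lambda d_\mu L}&=\lambda e^{-\partial d_\lambda L}-\mu e^{-\partial d_\mu L}+O(u),\\
1-e^{-d_\lambda\bar d_\mu L}&=Q(\lambda\mu)^{-1}e^{\partial(\partial+d_\lambda+\bar d_\mu)L}+O(u).
\end{align*}
Each coefficient of the terms $O(u)$ is a universal polynomial in $e^{\partial^2L}$ and the derivatives of $L$ of order at least two. Extracting coefficients, we find
\begin{align}
L_{mn}&=\frac{mn}{m+n}\,v_{m+n}+\big(\text{a polynomial in }v_1,\dots,v_{m+n-1}\big)+O(u),\label{pure}\\
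L_{m\bar n}&=\big(\text{a polynomial in }e^{\partial^2L},v_1,\dots,v_{m-1},\bar v_1,\dots,\bar v_{n-1}\big)+O(u).\label{mixed}
\end{align}
The same holds with barred and unbarred times exchanged. The reduction supplies the further equation
\begin{equation}\label{reduction}
v_m=\kappa L_{mr}+\bar\kappa L_{m\bar s}.
\end{equation}

Call an expression \emph{universal} if it is a power series in $u$ whose coefficients are polynomials, not depending on the solution $G$, in $e^{\partial^2L}$, the basic fields, and their repeated $\partial$-derivatives. We claim that every second derivative of $L$ is universal.

Modulo $u$, substituting (\ref{pure}) and (\ref{mixed}) in (\ref{reduction}) expresses $v_{m+r}$ in terms of $v_1,\dots,v_{m+r-1}$, the basic fields and $e^{\partial^2L}$. By induction on $m$, every $v_n$ is universal modulo $u$, and likewise every $\bar v_n$. Hence so is every second derivative.

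Suppose the claim holds modulo $u^j$. Any derivative of a basic field is $\partial$ applied to a second derivative of $L$. So by the chain rule, all derivatives of $L$ of order at least two are universal modulo $u^j$. The terms $O(u)$ are then universal modulo $u^{j+1}$, and the same induction on $m$ proves the claim modulo $u^{j+1}$.

Thus all derivatives of $L$ of order at least two are universal. Differentiating the string equation (\ref{string}) in a direction $a\in H$ shows that $\partial\partial_aL=(x,a)$ when $x$ is a multiple of $\one$. This fixes the basic fields and all their $\partial$-derivatives at $x=0$. The same argument applies to $F$, by Theorem \ref{johnson}. So $G-F$ has degree at most one in $x$. Let $b_{k,\alpha}$ be its coefficient of $x_k^\alpha$. Subtracting the two string equations shows that $\sum b_{k,\alpha}x_{k+1}^\alpha$ is constant. Hence all the $b_{k,\alpha}$ vanish. \qed

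\chapter{Proofs of Technical Lemmas}

\section{Shift operators}

We prove Lemma \ref{shift}. For manifolds, the operators below and their factorization are those of \cite[Section 3]{I}, following \cite{BMO}. We give the argument with the changes needed for orbifolds.

Let $\C^*$ act on $\X$ through $k$. In this section $t$ denotes its equivariant parameter, so that $\nabla^k$ and $\nabla^0$ correspond to $t=1$ and $t=0$. We take $k$ divisible enough that $\C^*$ acts trivially on the fixed substack $\Y$. The normal bundle $N$ of $\Y$ then splits into bundles $N_j$ of nonzero integral weight $j$.

Let $\mathcal E_\pm\to\proj^1$ be the two bundles with fiber $\X$ that are clutched by the action and by its inverse. They carry an action of $\C^*\times\C^*$ with parameters $(t,z)$, where the second factor rotates the base with weight $z$ at $0$. The equivariant parameter of the fiber is $t$ over $0$ and $t\pm z$ over $\infty$. The equivariant class $\sigma$ induces a class $\hat\sigma$ on the inertia stack of $\mathcal E_\pm$. Fix section classes $\beta_\pm$, and define matrices $\mathbf S_\pm(t,z)$ by
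$$
(\mathbf S_\pm a,b)=\sum_{n,\beta}\frac{q^\beta}{n!}\big\langle\iota_{0*}a,\ \iota_{\infty*}b,\ \hat\sigma,\dots,\hat\sigma\big\rangle^{\mathcal E_\pm}_{0,n+2,\beta_\pm+\beta},
$$
where the pairing on the left is that of the fiber over $\infty$. Since $|\mathcal E_\pm|$ is projective, the coefficients are \emph{polynomials} in $t$ and $z$, and only finitely many $\beta$ occur with $D\cdot\beta$ below any given bound. The divisor equation on $\mathcal E_\pm$ shows that $\theta\mathbf S_\pm$ is a constant multiple of $\mathbf S_\pm$.

Let $M(t)$ be the fundamental solution
$$(M(t)a,b)=(a,b)+\dbl{a,b/(z-\psi)},$$
regarded as taking values in the localized cohomology of the inertia stack of $\Y$. It satisfies $z\partial_\alpha M=MA_\alpha$, and its inverse is its adjoint with $z$ replaced by $-z$.

We compute $\mathbf S_\pm$ by virtual localization \cite{GP}. A fixed map consists of one horizontal component, together with maps to the fibers over $0$ and $\infty$. The horizontal component lies in $\Y\times\proj^1$, over a single point of $|\Y|$. Its only possible orbifold points are over $0$ and $\infty$, with inverse monodromies $g$ and $g^{-1}$. So the horizontal components are parameterized by the sectors of $\Y$, exactly as are the degree zero maps that define the orbifold pairing. Gluing and smoothing the two nodes inserts the diagonal of that pairing, divided by $z-\psi$ at $0$ and by $-z-\psi$ at $\infty$. The vertical parts therefore assemble into fundamental solutions:
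\begin{equation}\label{factor}
\mathbf S_\pm(t,z)=M(t\pm z)^{-1}B_\pm(t)M(t).
\end{equation}
Here $B_\pm$ is independent of $\sigma$. On each sector of $\Y$ it is multiplication by the Novikov monomial of the horizontal component, times the Euler class of $N^g$ in the fiber over $\infty$, divided by the Euler class of $H^0-H^1$ of the normal bundle of $\Y\times\proj^1$ on that component.

Let $\mathcal N(t)$ be the formal sum of the equivariant Chern roots of the space of sections of $N$ over the orbifold disc at $0$. Each Chern root $\nu$ of a $g$-eigenbundle of $N_j$ contributes the terms $\nu+jt-bz$, where $b\geq0$ runs over a coset of $\Z$ determined by the eigenvalue. The \v Cech complex of the two discs gives
$$H^0-H^1=\mathcal N(t)-\mathcal N(t\pm z)+N^g|_\infty,$$
in which all but finitely many terms cancel. Hence $B_\pm(t)$ is a monomial in $q$ times the Euler class of $\mathcal N(t\pm z)-\mathcal N(t)$.

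In the product $B_-(t+z)B_+(t)$, these Euler classes cancel. The two monomials multiply to one that does not depend on the component of $\Y$. Indeed, the degrees of an equivariant class of degree two on the horizontal components through two fixed points differ by the difference of its weights at those points, with opposite signs for $\mathcal E_+$ and $\mathcal E_-$. So by (\ref{factor}),
\begin{equation}\label{inverse}
\mathbf S_-(t+z,z)\,\mathbf S_+(t,z)\quad\text{is a monomial in }q.
\end{equation}
Equation (\ref{factor}) also gives
\begin{equation}\label{intertwine}
\big(z\partial_\alpha+A_\alpha(t+z)\big)\circ\mathbf S_+=\mathbf S_+\circ\big(z\partial_\alpha+A_\alpha(t)\big).
\end{equation}

The identities (\ref{inverse}) and (\ref{intertwine}) are polynomial in $t$ and $z$, so we may set $t=0$ and $z=1$. After substituting $q^\beta=c^\beta\zeta^{D\cdot\beta}$ and $\sigma^\alpha=c_\alpha\zeta$, the matrix $\mathbf S_+(0,1)$ is invertible over $\C((\zeta))$. It conjugates $\nabla^0$ to $\nabla^k$ plus a constant scalar, so the two indices agree. \qed

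\section{Periods}

We prove Lemma \ref{period} in three steps. We adjoin roots of $\zeta$ whenever convenient.

\subsection{Reduction to convergent data}

Put $X=\zeta\partial_\zeta+V$. Let $\omega$ be the one-form in the variables $(p,\zeta)$ with $\omega(w)=1$ and $\omega(X)=0$. It is closed, because $[X,w]=0$. Its restriction to the fibers is $dp/w$, which has simple zeros at the $p_i$ and no other zeros. Since $\omega$ is closed, the residues of $dp/w$ are independent of $\zeta$. So partial fractions give
\begin{equation}\label{W}
\omega=dW,\qquad W=R(p)+\sum_a\nu_a\log(p-q_a)+\nu_0\log\zeta,
\end{equation}
where $\nu_a\in\C$, $q_a\in\C((\zeta))$, and $R$ is a rational function over $\C((\zeta))$.

Conversely, take any $W$ of this shape whose fiberwise differential has only finite, simple zeros. It defines commuting fields $w$ and $X$ by $w(W)=1$ and $X(W)=0$. They satisfy the hypotheses of the lemma on poles, because the pole order of $\partial_\zeta W$ never exceeds that of the fiberwise differential. The resulting $p_i,a_i,\ell_i$ depend continuously, in the $\zeta$-adic topology, on the $q_a$ and the coefficients of the partial fractions of $R$.

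Truncating those series at high order therefore changes the matrix of (\ref{system}) only at high order. This does not change the isomorphism class of a regular singular connection. Indeed, in a suitable basis the new connection is $\zeta\partial_\zeta+C+O(\zeta^n)$, with $C$ constant and $n$ larger than all differences of eigenvalues of $C$, and the error can be removed order by order. We may thus assume that all the data converge for small $\zeta\neq0$.

\subsection{Solutions as integrals}

Fix a small $\zeta\neq0$. Let $S$ be the real oriented blowup of $\proj^1$ at the poles of $dW$. We define a subset $S^-$ of its boundary. At a pole of order at least two, it consists of the arcs along which $e^W$ decays exponentially. At a simple pole with residue $\nu$, it is the whole circle if $\operatorname{Re}\nu>0$, and empty otherwise. Let $\mathcal L$ be the rank one local system spanned by the branches of $e^W$. For $\Gamma\in H_1(S,S^-;\mathcal L)$, put
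$$y_i(\Gamma)=\int_\Gamma e^W\xi_i\,dW.$$
The integrand is regular at $p_i$, and the integral converges. This is a form of the rapid decay pairing of \cite{BE}.

The field $X-\ell_iw$ is regular at $p_i$ and commutes with $w$. By Lemma \ref{local}, the function $(X-\ell_iw)\xi_i$ is regular at $p_i$. Comparing its other poles, we get
$$X\xi_i=\ell_i\,w(\xi_i)+\sum_{j\neq i}(\ell_j-\ell_i)\gamma_{ij}\xi_j+(\text{a term independent of }p).$$
Choose $\Gamma$ to avoid the $p_j$, and transport it by the flow of $X$, which preserves $W$. Then $\zeta\partial_\zeta y_i=\int_\Gamma e^W(X\xi_i)\,dW$. We have $\int_\Gamma e^WdW=0$, and integration by parts gives $\int_\Gamma e^Ww(\xi_i)\,dW=-y_i$. So $y(\Gamma)$ solves (\ref{system}).

We claim that every solution arises in this way. If not, there is a nonzero combination $\xi$ of the $\xi_i$ all of whose periods vanish. Then $e^W\xi\,dW$ has a primitive $e^Wg$ that tends to zero along $S^-$, where $g$ is single valued and holomorphic away from the poles of $dW$. Thus $g+w(g)=\xi$. We show that $g$ is regular at each pole.

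At a simple pole, choose a coordinate $b$ with $dW=\nu\,db/b$. For $n<0$, the Laurent coefficients of $g$ satisfy $(\nu+n)g_n=0$. A negative power can therefore occur only if $\nu=-n$ is a positive integer. In that case it is excluded by the condition $e^Wg\to0$.

At a pole of higher order, choose $b$ so that $W-b^{-n}-\nu\log b$ is holomorphic. From a point near the pole, follow the path along which $b^{-n}$ moves in the direction $e^{\pm3\pi i/4}$, with the sign chosen to lead away from the real axis. Along this path, $|b^{-n}|$ stays at least $1/\sqrt2$ times its initial value, and $\operatorname{Re}b^{-n}$ decreases linearly. The path ends in $S^-$. Integrating $e^W\xi\,dW$ along it shows that $g$ is bounded near the pole.

Hence $g$ is constant, and so is $\xi$. This is impossible, since the $\xi_i$ have distinct poles. So the solution space of (\ref{system}) is a quotient of $H_1(S,S^-;\mathcal L)$, compatibly with monodromy.

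\subsection{The monodromy}

Apply stable reduction to the family of lines marked by the poles of $dW$. After adjoining a root of $\zeta$, the geometric monodromy of the pair $(S,S^-)$ is a product of powers of Dehn twists. They are the twists about the vanishing cycles and about curves parallel to the boundary, and these curves are pairwise disjoint. Let $S'$ be the complement of disjoint open annuli supporting the twists. It contains the boundary of $S$. The monodromy acts on the exact sequence
$$H_1(S',S^-;\mathcal L)\longrightarrow H_1(S,S^-;\mathcal L)\longrightarrow H_1(S,S';\mathcal L).$$

On each component of $S'$ the geometric monodromy is the identity, and its action on $\mathcal L$ is by a scalar. So the action on the left group is diagonalizable. By excision, the right group is a direct sum with one invariant summand for each annulus, and each summand has dimension at most one. So the action there is diagonalizable too.

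Thus the middle group has an invariant subspace such that the monodromy is diagonalizable on both the subspace and the quotient. Its Jordan blocks therefore have size at most $2$, and the same is true on the solution space of (\ref{system}). \qed

\begin{thebibliography}{ABDKS}

\bibitem[AGV]{AGV} D. Abramovich, T. Graber and A. Vistoli. Gromov-Witten theory of Deligne-Mumford stacks. \emph{Amer. J. Math.} 130 (2008), 1337--1398.

\bibitem[Al]{Al} A. Alexandrov. KP integrability of triple Hodge integrals. I. From Givental group to hierarchy symmetries. \emph{Commun. Number Theory Phys.} 15 (2021).

\bibitem[ABDKS]{ABDKS} A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin. KP integrability through the $x$-$y$ swap relation. arXiv:2309.12176.

\bibitem[BE]{BE} S. Bloch and H. Esnault. Homology for irregular connections. \emph{J. Th\'eor. Nombres Bordeaux} 16 (2004).

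\bibitem[BMO]{BMO} A. Braverman, D. Maulik and A. Okounkov. Quantum cohomology of the Springer resolution. \emph{Adv. Math.} 227 (2011).

\bibitem[Br]{Br} A. Brini. The local Gromov-Witten theory of $\mathbb{CP}^1$ and integrable hierarchies. \emph{Comm. Math. Phys.} 313 (2012).

\bibitem[Du]{D} B. Dubrovin. Geometry of 2D topological field theories. In \emph{Integrable systems and quantum groups}, Lecture Notes in Math. 1620, Springer, 1996.

\bibitem[FKS]{FKS} E. Ferapontov, D. Korotkin and V. Shramchenko. Boyer-Finley equation and systems of hydrodynamic type. \emph{Classical Quantum Gravity} 19 (2002).

\bibitem[Ge]{Ge} E. Getzler. The equivariant Toda lattice. \emph{Publ. Res. Inst. Math. Sci.} 40 (2004).

\bibitem[GT]{GT} J. Gibbons and S. Tsarev. Conformal maps and reductions of the Benney equations. \emph{Phys. Lett. A} 258 (1999).

\bibitem[GP]{GP} T. Graber and R. Pandharipande. Localization of virtual classes. \emph{Invent. Math.} 135 (1999), 487--518.

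\bibitem[HJ+]{HJ} J. Hu, P. Jin, H.-Z. Ke, J. Lu, H.-H. Tseng and L. Wu. Virasoro constraints for orbifold curves. arXiv:2609.01300.

\bibitem[Ir]{I} H. Iritani. Shift operators and toric mirror theorem. \emph{Geom. Topol.} 21 (2017).

\bibitem[Jo]{J} P. Johnson. \emph{Equivariant Gromov-Witten theory of one dimensional stacks}. Thesis, University of Michigan, 2009. arXiv:0903.1068.

\bibitem[Ko]{K} M. Kontsevich. Intersection theory on the moduli space of curves and the matrix Airy function. \emph{Comm. Math. Phys.} 147 (1992), 1--23.

\bibitem[Mi]{Mi} T. Milanov. Elliptic orbifold lines and integrable hierarchies. arXiv:2606.08909.

\bibitem[MST]{MST} T. Milanov, Y. Shen and H.-H. Tseng. Gromov-Witten theory of Fano orbifold curves, Gamma integral structures and ADE-Toda hierarchies. arXiv:1401.5778.

\bibitem[MT]{MT} T. Milanov and H.-H. Tseng. Equivariant orbifold structures on the projective line and integrable hierarchies. arXiv:0707.3172.

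\bibitem[OP]{OP} A. Okounkov and R. Pandharipande. The equivariant Gromov-Witten theory of $\proj^1$. \emph{Ann. of Math.} 163 (2006), 561--605.

\bibitem[Ol]{Ol} M. Olsson. (Log) twisted curves. \emph{Compos. Math.} 143 (2007).

\bibitem[TaT]{TaTa} K. Takasaki and T. Takebe. Integrable hierarchies and dispersionless limit. \emph{Rev. Math. Phys.} 7 (1995).

\bibitem[TT]{TT} X. Tang and H.-H. Tseng. A quantum Leray-Hirsch theorem for banded gerbes. arXiv:1602.03564.

\bibitem[Za]{Z} A. Zabrodin. Dispersionless limit of Hirota equations in some problems of complex analysis. \emph{Theoret. and Math. Phys.} 129 (2001).

\end{thebibliography}
\end{document}
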